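\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Infinitely many deformation types with second Betti number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved that a closed manifold with $b_2=1$ underlies only finitely many deformation types of smooth projective varieties. We show that this fails for $b_2=2$, and for every larger value of $b_2$, in all complex dimensions $n\ge 35$. The examples are rational varieties with the same Chern classes. They are distinguished by an algebraic cycle on the Jacobian of the Fermat quartic.
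\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the topology of algebraic varieties is to decide when the smooth manifold underlying a projective variety determines its deformation type up to finitely many possibilities. For surfaces it always does, by work of Friedman and Morgan \cite{FMbook}. In arbitrary dimension, Koll\'ar \cite[Theorem 4.2.3]{Kollar} proved that it does whenever the second Betti number is one.

Some hypothesis is necessary. Friedman and Morgan \cite{FM} observed that self-products of Dolgachev surfaces give infinitely many deformation types on one $8$-manifold, with $b_2=20$. Schreieder and Tasin \cite{ST} used projective bundles over the product of a Dolgachev surface and a curve, with $b_2=12$, to show that even the Chern numbers can be unbounded. In both cases the varieties are separated by their first Chern classes, which move in the large indefinite lattice $H^2$ of a surface. No such lattice is available when $b_2=2$, and to our knowledge this first case beyond Koll\'ar's theorem has remained undecided.

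In this paper we settle that case. We work over $\C$. By \textit{deformation equivalence} we mean the equivalence relation generated by being fibers of a proper holomorphic submersion over a disc, all of whose fibers are K\"ahler. In particular, it includes equivalence through smooth projective families.

\begin{thm} \label{MainTheorem}
Let $b\ge 2$ and $n\ge 35$. There is a closed simply connected smooth manifold of dimension $2n$ with second Betti number $b$ which underlies infinitely many smooth projective rational varieties, no two of them deformation equivalent. These varieties all have the same Chern classes in the cohomology of the manifold.
\end{thm}

Thus $b_2=1$ is the only positive value of the second Betti number that forces finiteness, even among rational varieties with fixed Chern classes.

\begin{rem}
We do not expect the bound $n\ge35$ to be optimal. We make no claim about deformations through non-K\"ahler manifolds, or about whether the Chern numbers are bounded when $b_2=2$.
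\end{rem}

\subsection{The examples}

Let $F$ be the Fermat quartic curve and $J$ its Jacobian, an abelian threefold. Let $C\to F$ be a connected \'etale double cover, so that $C$ has genus five. Let $N$ be the moduli space of stable bundles of rank two on $C$ with a fixed determinant of odd degree. This is a smooth projective rational variety of dimension $12$, with $b_2(N)=1$. For $b=2$, our varieties are projective bundles
\begin{equation*}
X_m=\P(E_m)\longrightarrow N,\qquad m\in\Z,
\end{equation*}
where the $E_m$ are topologically isomorphic vector bundles of rank $n-11$. Their Chern characters in the Chow ring of $N$ differ by multiples of a single homologically trivial cycle. For $b>2$ we blow up $b-2$ points.

\subsection{Outline of the proof}

It is standard that the Chern classes of a vector bundle on a fixed variety are constant in families modulo algebraic equivalence. By a theorem of Griffiths \cite{Griffiths}, this relation is in general finer than homological equivalence. The example we use is the Ceresa cycle \cite{Ceresa} on $J$. Harris \cite{Harris} proved that it is not algebraically equivalent to zero, and Bloch \cite{Bloch} proved the same for all of its non-zero multiples. We transfer this cycle to $N$ and place its multiples in the Chern character of $E_m$.

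The difficulty is that $N$ can deform along with the bundle, so that there is no fixed variety on which to compare cycles. We use $J$ for this purpose. To a rationally connected variety $X$ of dimension $n$ and a Hodge class $\gamma\in H^3(X)\otimes H^1(J)$, we attach the cycle
\begin{equation*}
I(X,\gamma)=\pr_{J*}\bigl(s_{n-4}(T_X)\cdot\Gamma^3\bigr)
\end{equation*}
on $J$. Here $s_k=k!\ch_k$, and $\Gamma$ is an algebraic cycle on $X\times J$ with class $\gamma$. The Bloch--Srinivas decomposition of the diagonal \cite{BS} shows that $\Gamma$ exists, and that $I(X,\gamma)$ is well defined modulo algebraic equivalence. It is constant in any family along which $\gamma$ remains a Hodge class.

The varieties $X_m$ carry a natural class $\gamma$, pulled back from $N$. It does not remain a Hodge class under deformations of $N$. We therefore use two further components of the Chern character of $E_m$ to record the complex multiplication of $J$, which gives the following key lemma.

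\begin{lem} \label{KeyLemma}
The class $\gamma\in H^3(X_m)\otimes H^1(J)$ remains a Hodge class under parallel transport along every chain of deformations of $X_m$.
\end{lem}

The projective bundle formula then shows that $I(X_m,\gamma)$ is $m$ times a fixed cycle of infinite order. Finally, $\gamma$ can be transported to a given $X_{m'}$ in only finitely many ways.

\subsection{Organization}

Section \ref{Background} recalls the results on algebraic cycles that we need and constructs the invariant $I$. In Section \ref{Construction} we define the varieties $X_m$ and calculate their invariants. In Section \ref{Deformations} we prove Lemma \ref{KeyLemma}, in the form of Lemma \ref{Persistent}, and deduce Theorem \ref{MainTheorem}. Appendix \ref{Appendix} contains the construction of vector bundles of fixed rank with a prescribed class in $K$-theory.

\section{Cycles modulo algebraic equivalence} \label{Background}

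Cohomology groups and Chow groups have rational coefficients unless we say otherwise. For a smooth projective variety $X$, we write $\A^*(X)$ for the quotient of $\CH^*(X)$ by algebraic equivalence. Correspondences act on $\A^*$, see \cite[Chapters 10 and 16]{Fulton}. We often omit pullbacks along projections from the notation.

\subsection{The Jacobian of the Fermat quartic}

The Jacobian $J$ is isogenous to the cube of the elliptic curve $\C/\Z[i]$. Embed $F$ in $J$, and let
\begin{equation*}
\zeta=[F]-[-1]^*[F]\in\CH^2(J)
\end{equation*}
be the Ceresa cycle, where $[k]$ denotes multiplication by $k$ on $J$. It is homologically trivial, since $[-1]$ acts trivially on $H^4(J)$.

\begin{thm}[Bloch \cite{Bloch}] \label{BlochTheorem}
The class of $\zeta$ in the $\Q$-vector space $\A^2(J)$ is non-zero.
\end{thm}

It makes no difference whether this is read over $\overline{\Q}$ or over $\C$, because an algebraic equivalence over $\C$ specializes to one over $\overline{\Q}$.

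By Beauville \cite{Beauville}, the group $\CH^2(J)$ is the direct sum of three subspaces, on which $[k]^*$ acts by $k^4$, $k^3$ and $k^2$. Since $[-1]^*\zeta=-\zeta$, we get
\begin{equation} \label{Weight}
[2]^*\zeta=8\zeta.
\end{equation}

\begin{thm}[Kimura \cite{Kimura}] \label{KimuraTheorem}
A homologically trivial self-correspondence of degree zero of an abelian variety is nilpotent under composition.
\end{thm}

\begin{lem} \label{Nonvanishing}
If a correspondence $\Theta\in\CH^3(J\times J)$ acts bijectively on $H^3(J)$, then $\Theta_*\zeta\ne0$ in $\A^2(J)$.
\end{lem}

\begin{proof}
By the Cayley--Hamilton theorem there is a polynomial $\Psi$ in $\Theta$ such that $\Psi\circ\Theta$ acts as the identity on $H^3(J)$. The correspondence
\begin{equation*}
\Pi=\prod_{0\le k\le 6,\ k\ne3}\frac{[2]^*-2^k}{8-2^k}
\end{equation*}
acts on cohomology as the projection onto $H^3(J)$, and it fixes $\zeta$ by Equation \ref{Weight}. Hence $R=\Pi\circ(1-\Psi\circ\Theta)\circ\Pi$ is homologically trivial, and so is nilpotent by Theorem \ref{KimuraTheorem}. If $\Theta_*\zeta=0$ in $\A^2(J)$, then $R_*\zeta=\zeta$ there. This forces $\zeta=0$, contrary to Theorem \ref{BlochTheorem}.
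\end{proof}

\subsection{An invariant of rationally connected varieties}

Let $X$ be a smooth projective rationally connected variety of dimension $n\ge4$. The following lemma is the argument of Bloch and Srinivas \cite{BS}, with an extra factor of $J$.

\begin{lem} \label{Diagonal}
Every Hodge class in $H^3(X)\otimes H^1(J)$ is the class of an element of $\CH^2(X\times J)$. Every homologically trivial element of $\CH^2(X\times J)$ is algebraically equivalent to a cycle pulled back from $J$.
\end{lem}

\begin{proof}
Fix $x\in X$. Since $\CH_0(X)=\Q$, the diagonal of $X$ is rationally equivalent to the sum of $x\times X$ and a cycle supported on $X\times D$, for some divisor $D\subset X$ \cite[Proposition 1]{BS}. Let $j\colon\widetilde D\to X$ be a resolution of $D$, and lift the second cycle to a cycle $Z$ on $X\times\widetilde D$. For $\alpha$ in $\CH^2(X\times J)$ or in $H^4(X\times J)$, we obtain
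\begin{equation*}
\alpha=\pr_J^*(\alpha|_{x\times J})+(j\times\mathrm{id})_*\beta,\qquad \beta=(Z\times\Delta_J)_*\alpha,
\end{equation*}
where $\beta$ lies in $\CH^1(\widetilde D\times J)$ or in $H^2(\widetilde D\times J)$, respectively.

If $\alpha$ is a Hodge class in $H^3(X)\otimes H^1(J)$, then the first term vanishes, and $\beta$ is algebraic by the Lefschetz theorem on $(1,1)$-classes. If $\alpha$ is a homologically trivial cycle, then $\beta$ is a homologically trivial divisor, and is therefore algebraically equivalent to zero.
\end{proof}

\begin{defn}
For a Hodge class $\gamma\in H^3(X)\otimes H^1(J)$, choose $\Gamma\in\CH^2(X\times J)$ with class $\gamma$, and put
\begin{equation*}
I(X,\gamma)=\pr_{J*}\bigl(s_{n-4}(T_X)\cdot\Gamma^3\bigr)\in\A^2(J).
\end{equation*}
\end{defn}

This does not depend on the choice of $\Gamma$. By Lemma \ref{Diagonal}, any other choice is algebraically equivalent to $\Gamma+w$ with $w\in\CH^2(J)$. As $w^2=0$ on the threefold $J$, the expression changes by
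\begin{equation*}
3w\cdot\pr_{J*}\bigl(s_{n-4}(T_X)\cdot\Gamma^2\bigr).
\end{equation*}
The second factor lies in $\CH^0(J)=\Q$. It is the integral of $s_{n-4}(T_X)\gamma^2$ over a fiber $X\times\mathrm{pt}$, and $\gamma$ restricts to zero on this fiber.

\subsection{Deformation invariance}

\begin{lem} \label{Algebraic}
Let $X'$ be deformation equivalent to a smooth projective rationally connected variety $X$. Then $X$ and $X'$ are joined by a finite chain of smooth projective families over smooth connected algebraic curves. All fibers of such a chain are rationally connected.
\end{lem}

\begin{proof}
Hodge numbers are constant in a family of K\"ahler manifolds. Hence every manifold deformation equivalent to $X$ has $H^2(\Oo)=0$, and is projective by Kodaira's theorem. In a family of such manifolds, a sufficiently ample line bundle on one fiber extends to the nearby fibers and embeds them. Nearby fibers therefore lie in one connected component of the open subscheme of a Hilbert scheme that parametrizes smooth varieties. Any two points of this component are joined by a chain of curves. The last assertion is the deformation invariance of rational connectedness \cite{KMM}.
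\end{proof}

A \textit{transport} is an isomorphism $\varphi\colon H^*(X)\to H^*(X')$ obtained by parallel transport along paths in such a chain. It preserves cup products, integral classes, Chern classes and integration. We write $\varphi\gamma$ for $(\varphi\otimes\mathrm{id})(\gamma)$. We call $\gamma\in H^3(X)\otimes H^1(J)$ \textit{persistent} if $\varphi\gamma$ is a Hodge class for every transport $\varphi$.

\begin{prop} \label{Invariance}
If $\gamma$ is persistent, then $I(X',\varphi\gamma)=I(X,\gamma)$ for every transport $\varphi\colon H^*(X)\to H^*(X')$.
\end{prop}

\begin{proof}
Transports of persistent classes are persistent, so it suffices to treat one family $\X\to S$ over a smooth connected curve. Consider the covering space of $S$ whose fiber over $s$ is the discrete set $H^4(\X_s\times J)$. Let $S_\gamma$ be its connected component containing $\gamma$. This is a Riemann surface which contains $\varphi\gamma$. All of its points are algebraic classes, by Lemma \ref{Diagonal}.

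We claim that there are countably many pairs $(T,\mathcal G)$, where $T$ is a smooth connected variety projective over $S$ and $\mathcal G\in\CH^2(\X_T\times J)$, such that every algebraic class of codimension two on a fiber $\X_s\times J$ is the restriction of some $\mathcal G$ to a point of $T$. Indeed, take for $T$ a resolution of an irreducible component of the relative Hilbert scheme of pairs $(Z_1,Z_2)$ of subschemes of codimension two. Take for $\mathcal G$ a rational multiple of $\ch_2(\Oo_{Z_1})-\ch_2(\Oo_{Z_2})$.

The cohomology class of $\mathcal G$ lifts $T\to S$ to a proper holomorphic map from $T$ to the covering space. Its image is a connected closed analytic subset, and so is a point or a whole component. As $S_\gamma$ is uncountable, some $T$ maps onto $S_\gamma$. For this $T$, consider
\begin{equation*}
\pr_{T\times J*}\bigl(s_{n-4}(T_{\X_T/T})\cdot\mathcal G^3\bigr)\in\CH^2(T\times J).
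\end{equation*}
Its restrictions to points of $T$ lying over $\gamma$ and over $\varphi\gamma$ represent $I(X,\gamma)$ and $I(X',\varphi\gamma)$. They are algebraically equivalent because $T$ is connected.
\end{proof}

\section{The varieties $X_m$} \label{Construction}

\subsection{The moduli space of bundles}

The variety $N$ is rational \cite{KS}, and $H^2(N,\Z)$ is generated by an ample class $h$ \cite{Newstead}. Let $U$ be a universal bundle on $N\times C$. By Mumford and Newstead \cite{MN}, the correspondence $c_2(U)$ gives an isomorphism of Hodge structures
\begin{equation*}
H^1(C)(-1)\cong H^3(N).
\end{equation*}
Let $\omega$ be the symplectic form on $H^3(N)$ which corresponds to the intersection form of $C$. Up to sign, it is a polarization.

\begin{thm}[Thaddeus \cite{Thaddeus}] \label{Pairings}
For $p=1,2,3$ there is a rational number $\mu_p\ne0$ such that
\begin{equation*}
\int_N h^{12-3p}\,a_1\dotsm a_{2p}=\mu_p\Pf\bigl(\omega(a_k,a_l)\bigr)_{1\le k,l\le 2p}
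\end{equation*}
for all $a_1,\dots,a_{2p}\in H^3(N)$.
\end{thm}

To extract this statement from \cite{Thaddeus}, note that the action of the mapping class group makes the left-hand side invariant under $\mathrm{Sp}_{10}(\Z)$. It is therefore a multiple of the Pfaffian. Thaddeus's formula for the intersection numbers gives this multiple as a non-zero constant times $(2^q-2)B_q$, where $q=8-2p$ and $B_q$ is the Bernoulli number. This is non-zero for $q=6,4,2$.

Let $\delta\in\CH^1(C\times J)$ be the pullback of the first Chern class of the normalized Poincar\'e bundle on $F\times J$. From now on we put
\begin{equation*}
\Gamma=\pr_{N\times J*}\bigl(c_2(U)\cdot\delta\bigr)\in\CH^2(N\times J).
\end{equation*}
Let $V\subset H^3(N)$ be the image of $H^1(F)\subset H^1(C)$. If $e_1,\dots,e_6$ is a basis of $H^1(J)$, then the class of $\Gamma$ is
\begin{equation} \label{GammaClass}
\gamma=\sum_{k=1}^6\psi_k\otimes e_k
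\end{equation}
for some basis $\psi_1,\dots,\psi_6$ of $V$. The form $\omega$ is non-degenerate on $V$, so that $H^3(N)=V\oplus V^\perp$.

\subsection{Three cycles on $N$}

The first cycle is the transfer of the Ceresa cycle,
\begin{equation*}
z=h^3\cdot\pr_{N*}(\Gamma^3\cdot\zeta)\in\CH^8(N).
\end{equation*}
It is homologically trivial because $\zeta$ is.

\begin{lem} \label{Transfer}
The class $\pr_{J*}(z\cdot\Gamma^3)$ is non-zero in $\A^2(J)$.
\end{lem}

\begin{proof}
This class is $\Theta_*\zeta$, where $\Theta$ is the self-correspondence of $J$ of degree zero obtained by composing $\Gamma^3$, multiplication by $h^3$, and the transpose of $\Gamma^3$. For $K\subset\{1,\dots,6\}$, write $e_K$ and $\psi_K$ for the corresponding products. By Equation \ref{GammaClass},
\begin{equation*}
\gamma^3=-6\sum_{|K|=3}\psi_K\otimes e_K.
\end{equation*}
For $|K|=3$, the first correspondence sends $e_K$ to a non-zero multiple of $\psi_{K^c}$. Hence $\Theta$ sends $e_K$ to a non-zero multiple of $\bigl(\int_Nh^3\psi_1\dotsm\psi_6\bigr)e_K$. The integral is non-zero by Theorem \ref{Pairings}, since $\omega$ is non-degenerate on $V$. Thus $\Theta$ acts bijectively on $H^3(J)$, and Lemma \ref{Nonvanishing} applies.
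\end{proof}

The other two cycles record the complex multiplication. Since $J$ is isogenous to $(\C/\Z[i])^3$, the space $V$ is a three-dimensional vector space over $\Q(i)$, and $V^{2,1}$ and $V^{1,2}$ are the two eigenspaces of $i$ on $V\otimes_\Q\C$. Let $\iota$ be the endomorphism of $H^3(N)$ which is multiplication by $i$ on $V$ and zero on $V^\perp$.

To a bivector $\theta\in\Lambda^2_\Q V$ we attach an endomorphism $T_\theta$ of $H^3(N)$, depending linearly on $\theta$, by the rule
\begin{equation*}
T_{u\wedge v}(a)=\omega(u,a)v-\omega(v,a)u.
\end{equation*}
It vanishes on $V^\perp$. Let $\bar\theta\in H^6(N)$ be the image of $\theta$ under the cup product. The case $p=2$ of Theorem \ref{Pairings} reads
\begin{equation} \label{FourClasses}
\int_Nh^6\,\bar\theta\,a\,a'=\mu_2\bigl(\omega(\theta)\,\omega(a,a')-\omega(T_\theta a,a')\bigr),
\end{equation}
where $\omega(u\wedge v)=\omega(u,v)$.

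\begin{lem} \label{Bivectors}
There are $\theta_1,\theta_2\in\Lambda^2_\Q V$ such that $\bar\theta_1$ and $\bar\theta_2$ are the classes of cycles $y_1,y_2\in\CH^3(N)$, and such that $\iota$ lies in the $\Q$-algebra generated by $T_{\theta_1}$ and $T_{\theta_2}$.
\end{lem}

\begin{proof}
The formula $H(u,a)=\omega(u,ia)+i\,\omega(u,a)$ defines a definite Hermitian form on $V$, linear in the second variable. For $u,v\in V$, put
\begin{equation*}
\theta(u,v)=u\wedge iv+v\wedge iu.
\end{equation*}
For $a\in V$, a direct calculation gives
\begin{equation*}
T_{\theta(u,v)}(a)=H(u,a)v+H(v,a)u.
\end{equation*}

The bivector $\theta(u,v)$ is invariant under $i$, and so it is a Hodge class. Under the identification $H^4(J)\cong\Lambda^2H_1(J)\cong\Lambda^2_\Q V$, the map $H^4(J)\to H^6(N)$ induced by $\Gamma^2$ is a non-zero multiple of $\theta\mapsto\bar\theta$. Hodge classes in $H^4(J)$ are algebraic, by the hard Lefschetz theorem and the theorem on $(1,1)$-classes. Therefore the image of $\theta(u,v)$ in $H^6(N)$ is algebraic.

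Choose an orthogonal basis $v_1,v_2,v_3$ of $V$ over $\Q(i)$, and put $d_k=H(v_k,v_k)\in\Q^\times$. Let $P_k$ be the orthogonal projection of $H^3(N)$ onto $\Q(i)v_k$. Define
\begin{equation*}
\theta_1=\sum_{k=1}^3\frac{k}{2d_k}\,\theta(v_k,v_k),\qquad
\theta_2=\theta(v_1,v_2)+\theta(v_2,v_3)+\theta(v_3,iv_1).
\end{equation*}
Then $T_{\theta_1}=P_1+2P_2+3P_3$, so each $P_k$ is a polynomial in $T_{\theta_1}$. The algebra therefore contains
\begin{equation*}
W=P_2T_{\theta_2}P_1+P_3T_{\theta_2}P_2+P_1T_{\theta_2}P_3.
\end{equation*}
This endomorphism vanishes on $V^\perp$ and is $\Q(i)$-linear on $V$, with
\begin{equation*}
Wv_1=d_1v_2,\qquad Wv_2=d_2v_3,\qquad Wv_3=d_3\,iv_1.
\end{equation*}
Hence $W^3=d_1d_2d_3\,\iota$.
\end{proof}

\subsection{The projective bundles}

Fix $n\ge35$ and $b\ge2$, and put $r=n-11\ge24$. The Chern character is an isomorphism $K^0(N)\otimes\Q\cong\CH^*(N)$. We can thus choose classes $x_0,x_1\in K^0(N)$ of rank zero and positive integers $M_0,M_1$ with
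\begin{equation*}
\ch(x_0)=M_0(h^4y_1+h^6y_2),\qquad \ch(x_1)=M_1z.
\end{equation*}
As $z$ is homologically trivial, the image of $x_1$ in topological $K$-theory is torsion. After replacing $x_1$ by a multiple, we may assume that this image is zero.

By Proposition \ref{SmallRank}, for each $m\in\Z$ there is an algebraic vector bundle $E_m$ of rank $r$ on $N$ with class $r+x_0+mx_1$. Its Chern character is
\begin{equation} \label{ChernCharacter}
\ch(E_m)=r+M_0h^4y_1+mM_1z+M_0h^6y_2,
\end{equation}
where the last three terms have codimensions $7$, $8$ and $9$.

\begin{defn}
Let $X_m$ be the blow-up at $b-2$ points of the bundle $\P(E_m)$ of lines in $E_m$, and let $\rho\colon X_m\to N$ be the projection.
\end{defn}

The variety $X_m$ is smooth, projective and rational of dimension $n$. In particular it is simply connected. We have $b_2(X_m)=b$, and $\rho^*$ identifies $H^3(X_m)$ with $H^3(N)$. We use the same letters for the pullbacks of $h$, $\Gamma$ and $\gamma$ by $\rho$.

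\begin{prop} \label{Diffeomorphic}
Any two of the $X_m$ are related by a diffeomorphism which preserves Chern classes.
\end{prop}

\begin{proof}
The $E_m$ have the same class in topological $K$-theory, and $2r>\dim_\R N$. Hence they are isomorphic as smooth complex vector bundles. An isomorphism induces a diffeomorphism of the projective bundles over $N$ which preserves $\Oo(1)$. It preserves Chern classes, since
\begin{equation} \label{Euler}
[T_{\P(E_m)}]=[T_N]+[E_m\otimes\Oo(1)]-1.
\end{equation}
After an isotopy, it matches the points to be blown up and is holomorphic near them. It then lifts to the blow-ups. The lift preserves Chern classes, because the Chern classes of a blow-up at points are given by a universal formula in those of the original variety and the exceptional divisors \cite[Example 15.4.2]{Fulton}.
\end{proof}

\begin{lem} \label{Pushforward}
For $j=7,8,9$ we have $\rho_*s_{r-1+j}(T_{X_m})=\lambda_js_j(E_m)$ in $\CH^j(N)$, where
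\begin{equation*}
\lambda_j=\binom{r-1+j}{j}+(-1)^j\frac rj>0.
\end{equation*}
\end{lem}

\begin{proof}
The classes $s_k(T_{X_m})$ and $s_k(T_{\P(E_m)})$ differ by a cycle supported on the exceptional divisors. Its pushforward to $N$ is supported on points, and so vanishes in codimension $j<12$. We may therefore assume that $X_m=\P(E_m)$.

Write $s_l=s_l(E_m)$ and $\xi=c_1(\Oo(1))$. By Equation \ref{ChernCharacter}, the product of any two of the classes $s_l$ with $l>0$ vanishes on the twelvefold $N$. Hence
\begin{equation*}
\sum_{l\ge0}\rho_*\xi^{r-1+l}=c(E_m)^{-1}=\exp\biggl(\sum_{l>0}(-1)^l\frac{s_l}{l}\biggr)=1+\sum_{l>0}(-1)^l\frac{s_l}{l}.
\end{equation*}
Put $k=r-1+j$. Equation \ref{Euler} gives
\begin{equation*}
s_k(T_{X_m})=s_k(T_N)+r\xi^k+\sum_{l>0}\binom kl s_l\,\xi^{k-l}.
\end{equation*}
The first term pushes forward to zero, and the second to $(-1)^jrs_j/j$. In the sum, only the term $l=j$ survives. Finally, $\binom{r-1+j}{j}\ge r>r/j$.
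\end{proof}

\begin{prop} \label{Distinct}
The classes $I(X_m,\gamma)\in\A^2(J)$, for $m\in\Z$, are pairwise distinct.
\end{prop}

\begin{proof}
We have $n-4=r-1+8$. The projection formula, Lemma \ref{Pushforward} and Equation \ref{ChernCharacter} give
\begin{equation*}
I(X_m,\gamma)=\pr_{J*}\bigl(\lambda_8s_8(E_m)\cdot\Gamma^3\bigr)=m\cdot 8!\,\lambda_8M_1\pr_{J*}(z\cdot\Gamma^3).
\end{equation*}
The claim follows from Lemma \ref{Transfer}.
\end{proof}

\section{Deformations of the varieties $X_m$} \label{Deformations}

Consider the following three alternating forms on $H^3(X_m)$:
\begin{align*}
Q_0(a,a')&=\int_{X_m}c_1(T_{X_m})^{r-1}\,h^9\,a\,a',\\
Q_1(a,a')&=\int_{X_m}s_{r+6}(T_{X_m})\,h^2\,a\,a',\\
Q_2(a,a')&=\int_{X_m}s_{r+8}(T_{X_m})\,a\,a'.
\end{align*}
Restricting to a general fiber of $\rho$ shows that $\rho_*c_1(T_{X_m})^{r-1}=r^{r-1}$. By Theorem \ref{Pairings}, it follows that
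\begin{equation} \label{Q0}
Q_0=r^{r-1}\mu_1\,\omega.
\end{equation}
For $k=1,2$, Lemma \ref{Pushforward} and Equation \ref{ChernCharacter} show that $Q_k(a,a')$ is a non-zero rational multiple of $\int_Nh^6\bar\theta_k\,a\,a'$. By Equation \ref{FourClasses}, there are $\nu_k\in\Q^\times$ and $t_k\in\Q$ with
\begin{equation} \label{Qk}
Q_k(a,a')=\nu_k\,Q_0\bigl((t_k-T_{\theta_k})a,\,a'\bigr).
\end{equation}

\begin{lem} \label{Persistent}
For every transport $\varphi\colon H^*(X_m)\to H^*(X')$, the restriction $\varphi|_V\colon V\to H^3(X')$ is a morphism of Hodge structures. In particular, $\gamma$ is persistent.
\end{lem}

\begin{proof}
Let $X''$ be any fiber over the paths which define $\varphi$, and identify its cohomology with that of $X_m$ by transport. The Chern classes are Hodge classes on $X''$. So is $h$, because $H^{2,0}(X'')=0$. Hence $Q_0$, $Q_1$ and $Q_2$ are morphisms of Hodge structures
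\begin{equation*}
H^3(X'')\otimes H^3(X'')\to\Q(-3).
\end{equation*}
Since $Q_0$ is non-degenerate, Equation \ref{Qk} shows that $T_{\theta_1}$ and $T_{\theta_2}$ are endomorphisms of the Hodge structure $H^3(X'')$. By Lemma \ref{Bivectors}, so is $\iota$.

Each eigenspace of $\iota$ on $H^3(X'',\C)$ is thus the direct sum of its intersections with the spaces $H^{p,q}(X'')$. The dimensions of these intersections are upper semicontinuous along the paths and have constant sum, so they are constant. On $X_m$, the two eigenspaces with non-zero eigenvalue are $V^{2,1}$ and $V^{1,2}$. They therefore keep their types $(2,1)$ and $(1,2)$ on $X'$. This proves the first assertion, and the second follows from Equation \ref{GammaClass}.
\end{proof}

\begin{lem} \label{Finite}
Fix $m'\in\Z$. As $m$ ranges over $\Z$ and $\varphi$ over all transports $H^*(X_m)\to H^*(X_{m'})$, the class $\varphi\gamma$ takes only finitely many values.
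\end{lem}

\begin{proof}
Since $r>13$, the projective bundle and blow-up formulas show that the only classes in $H^2(X_m)$ with vanishing thirteenth power are the multiples of $h$. As $h$ is a primitive integral class, we get $\varphi(h)=\pm h$. Thus $\varphi$ preserves $Q_0$ up to sign. By Equation \ref{Q0}, the automorphism of $H^3(N)$ defined by $\varphi$ preserves $\omega$ up to sign.

Let $\mathcal C$ be the Weil operator on $H^3(N,\R)$, so that $q(a)=|\omega(a,\mathcal Ca)|$ is a positive definite quadratic form. By Lemma \ref{Persistent}, the map $\varphi|_V$ commutes with $\mathcal C$. Hence $q(\varphi a)=q(a)$ for all $a\in V$. Choose a basis of $V$ consisting of integral classes. Their images under $\varphi$ are integral classes with prescribed values of $q$. There are finitely many such classes, and so there are finitely many possibilities for $\varphi|_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
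By Proposition \ref{Diffeomorphic}, the $X_m$ are complex structures with the same Chern classes on a single simply connected manifold with $b_2=b$.

Fix $m'$, and suppose that $X_m$ is deformation equivalent to $X_{m'}$. By Lemma \ref{Algebraic} there is a transport $\varphi\colon H^*(X_m)\to H^*(X_{m'})$. Lemma \ref{Persistent} and Proposition \ref{Invariance} give
\begin{equation*}
I(X_m,\gamma)=I(X_{m'},\varphi\gamma).
\end{equation*}
By Lemma \ref{Finite}, the right-hand side lies in a finite set which depends only on $m'$. By Proposition \ref{Distinct}, this leaves finitely many values of $m$. Each deformation type therefore contains only finitely many of the $X_m$, and so infinitely many deformation types occur.
\end{proof}

\begin{rem}
For $b=2$, any two of the $X_m$ are even symplectomorphic, for suitable K\"ahler forms. Identify the two vector bundles with one Hermitian bundle, and join their Chern connections by a line segment. Each connection on the segment gives a Chern form of $\Oo(1)$. Adding a sufficiently large multiple of a K\"ahler form on $N$ produces a path of cohomologous symplectic forms whose endpoints are K\"ahler, and Moser's theorem applies. In particular, Gromov--Witten invariants do not distinguish these varieties.
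\end{rem}

\appendix

\section{Vector bundles of small rank} \label{Appendix}

Here we prove the result used to construct the bundles $E_m$. What matters is that the rank does not depend on the class.

\begin{prop} \label{SmallRank}
Let $B$ be a smooth projective variety of dimension $d\ge1$, and let $x\in K^0(B)$ have rank zero. For every $r\ge2d$, the class $x+r$ is represented by a vector bundle.
\end{prop}

We need a statement about equal sums of powers, with a bounded number of terms on one side. Its proof is a version of the classical method of diminishing ranges in Waring's problem.

\begin{lem} \label{PowerSums}
For all $d,e\ge1$ there are positive integers $b_1,\dots,b_d$ and $a_1,\dots,a_f$, with $f\ge e$, such that
\begin{equation*}
b_1^k+\dots+b_d^k=a_1^k+\dots+a_f^k\qquad\text{for }1\le k\le d.
\end{equation*}
\end{lem}

\begin{proof}
Put $v(a)=(a,a^2,\dots,a^d)$. Let $\Sigma\subset\Z^d$ be the monoid generated by the $v(a)$ for positive integers $a$, and let $\Lambda=\Sigma-\Sigma$ be the group it generates. For real $t>0$ and $y\in\R^d$, put
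\begin{equation*}
\|y\|_t=\max_k\frac{|y_k|}{t^k},\qquad w_t=v(t)+v(2t)+\dots+v(dt).
\end{equation*}
The map $(\alpha_1,\dots,\alpha_d)\mapsto\sum v(\alpha_l)$ has non-zero Jacobian determinant at $(1,\dots,d)$. Apply the inverse function theorem, rescale by $t$, and round the $\alpha_l$ up to integers. We obtain constants $\epsilon,c>0$ with the following property.
\begin{itemize}
\item[$(*)$] If $t\ge1$ and $\|y-w_t\|_t\le2\epsilon$, then there are positive integers $\alpha_1,\dots,\alpha_d$ with $\|y-\sum v(\alpha_l)\|_t\le c/t$.
\end{itemize}

Choose $0<\tau<1$ with $\|w_\tau\|_1\le\epsilon$, and put $t_0=\max(\tau^{-1},c\,\tau^{-d}/\epsilon)$. Let
\begin{equation*}
\Lambda_t=\{y\in\Lambda:\|y-w_t\|_t\le\epsilon\}.
\end{equation*}
For $t\ge t_0$ and $y\in\Lambda_t$, property $(*)$ applies to $y-w_{\tau t}$. The vector $y'=y-\sum v(\alpha_l)$ then satisfies
\begin{equation*}
\|y'-w_{\tau t}\|_{\tau t}\le\tau^{-d}c/t\le\epsilon.
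\end{equation*}
Hence $\Lambda_t\subset\Sigma+\Lambda_{\tau t}$ for $t\ge t_0$. The union of the $\Lambda_t$ with $1\le t<t_0$ is a finite subset of $\Lambda$, so some $u\in\Sigma$ translates it into $\Sigma$. By iteration, $u+\Lambda_t\subset\Sigma$ for all $t\ge1$.

Now let $y=u+e\,v(1)$, and take $t$ so large that $\|y\|_t\le2\epsilon$ and $c/t\le\epsilon$. Applying $(*)$ to $w_t+y$, we find positive integers $b_1,\dots,b_d$ with $\sum v(b_l)-y\in\Lambda_t$. Adding $u$ gives $\sum v(b_l)-e\,v(1)\in\Sigma$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SmallRank}]
We first find a bundle $G$, of any rank, with $[G]=x+\rk G$. Write $x=[G_1]-[G_2]$. For a sufficiently ample line bundle $L$, there is a surjection $(L^{-1})^{\oplus s}\to G_2$ with kernel $G_3$. Moreover, $L^{-1}$ is a subbundle of a trivial bundle, with quotient $G_4$. We can take $G=G_1\oplus G_3\oplus G_4^{\oplus s}$.

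Now replace $L$ by a power, so that both $L$ and $G\otimes L$ are globally generated. Apply Lemma \ref{PowerSums} with $e=\rk G$, and add trivial summands to $G$ to make its rank $f+d$. The bundle of homomorphisms
\begin{equation*}
L^{-a_1}\oplus\dots\oplus L^{-a_f}\longrightarrow G
\end{equation*}
is globally generated. The non-injective matrices of size $(f+d)\times f$ have codimension $d+1>\dim B$. By Serre's dimension count, a general homomorphism is therefore injective on every fiber. Its cokernel $G'$ is a vector bundle of rank $d$.

Put $\ell=[L]$. Since $(\ell-1)^{d+1}=0$ in $K^0(B)$, we have
\begin{equation*}
\ell^{-a}-1=\sum_{k=1}^d\binom{-a}{k}(\ell-1)^k.
\end{equation*}
The coefficients are polynomials in $a$ of degree at most $d$ without constant term. Lemma \ref{PowerSums} thus gives $\sum_j(\ell^{-a_j}-1)=\sum_l(\ell^{-b_l}-1)$. It follows that
\begin{equation*}
G'\oplus L^{-b_1}\oplus\dots\oplus L^{-b_d}\oplus\Oo_B^{\oplus(r-2d)}
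\end{equation*}
has class $x+r$.
\end{proof}

\end{document}
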